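# Dual affine quantum groups by twisting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gavarini's theorem on the dual $U_q(\hat{\mathfrak h})$ of an untwisted quantum affine algebra: it has integer forms quantizing $U(\hat{\mathfrak h})$ and $F^\infty[\widehat G]$, and both forms carry quantum Frobenius morphisms. The coproduct of $U_q(\hat{\mathfrak h})$ is an elementary coproduct conjugated by the canonical element $\Theta$ of the Drinfeld pairing. This element is integral, and it becomes $1$ both at $q=1$ and under the Frobenius morphism.

## Introduction

Fix an untwisted affine Kac–Moody algebra $\hat{\mathfrak g}$. Its standard cobracket makes the graded dual $\hat{\mathfrak h}$ a Lie bialgebra too, and Drinfeld's duality principle ([Dr], §7; see [Ga4] for a global version) suggests looking for a quantization of $\hat{\mathfrak h}$ inside $U_q(\hat{\mathfrak g})^*$. Gavarini carried this out in [Ga1], after treating finite type in [Ga3]. His main theorem has four parts.

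- **(A)** $U_q(\hat{\mathfrak g})^*$ is a completion $U_q(\hat{\mathfrak h})$ of an algebra with an explicit presentation.
- **(B)** It has two Hopf integer forms, $\mathfrak U(\hat{\mathfrak h})$ and $\mathcal U(\hat{\mathfrak h})$.
- **(C)** At $q=1$ they specialize to $U(\hat{\mathfrak h})$ and $F^\infty[\widehat G]$, with their co-Poisson and Poisson structures.
- **(D)** At roots of 1 both have quantum Frobenius morphisms, adjoint to those of $U_q(\hat{\mathfrak g})$.

These are Theorems 5.2, 5.6, 5.9, 6.2, 6.5, 6.7 and 6.9 of [Ga1]. We prove them below as Theorems 4.2, 4.5 and 5.2–5.5, for all lattices and all roots of 1 at which [Ga1] specializes. Three details of the printed statements need correcting: the ground ring in some types, the growth condition defining $\mathfrak U(\hat{\mathfrak h})$, and a completion of $U(\hat{\mathfrak h})$ in (C). We show in §5.6 why each correction is needed.

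The difficulty is that the coproduct and antipode of $U_q(\hat{\mathfrak h})$ are infinite series. In [Ga1] they are controlled by straightening arguments and term-by-term estimates, and the proof relies on the Beck–Kac theorems [BK] about the unrestricted form of $U_q(\hat{\mathfrak g})$, its Frobenius morphism and its centre. We use none of these. Our inputs are standard facts on the Drinfeld pairing, PBW bases, and Lusztig's form and Frobenius morphism, stated in §§2–3.

The idea is as follows. The algebra in (A) has an ordinary Hopf structure $\Delta^\circ$, built from two commuting Borel algebras, and the true coproduct is
$$\Delta=\Theta^{-1}\,\Delta^\circ(\,\cdot\,)\,\Theta .$$
Since $\Theta$ is integral, the restricted form is a Hopf algebra. Since $\Theta=1$ at $q=1$, its classical limit is cocommutative. Since the Frobenius morphism sends $\Theta$ to $1$, Lusztig's morphisms for the two Borel algebras combine into one for $\hat{\mathfrak h}$.

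The twisting formula is an instance of a known principle. It goes back to [RS] for duals of quantum doubles, and it is dual to the description of doubles and of $U_q(\hat{\mathfrak g})$ as cocycle deformations ([DT], [Ma]). The embedding in Theorem 4.2 is that of [Ga1], and the identification of the cobracket follows [Dr]. Our contribution is to derive the integrality and specialization statements from the twist.

## § 1 The classical objects

**1.1 Cartan data.** Write $\hat{\mathfrak g}=\hat{\mathfrak n}_-\oplus\hat{\mathfrak t}\oplus\hat{\mathfrak n}_+$. Let $(a_{ij})_{i,j\in I}$ be its Cartan matrix, with $I=I_0\cup\{0\}$, and let $A_0$ be the submatrix of finite type indexed by $I_0$. Normalize the invariant form by $(\alpha_i,\alpha_j)=d_ia_{ij}$, with $d_i$ coprime positive integers. Let $Q$ be the root lattice and $\delta$ the null root. The set $\widetilde\Phi_+$ consists of the real positive roots and the pairs $(r\delta,i)$ with $r\ge1$, $i\in I_0$.

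Fix mutually dual lattices $M,N\subset\hat{\mathfrak t}^*$ of full rank, both containing $Q$, with dual bases $\{\mu_j\}$, $\{\nu_j\}$. Our $N$ is the $M'$ of [Ga1].

**1.2 The dual Lie bialgebra.** Let $\hat{\mathfrak h}=\hat{\mathfrak n}_-\oplus\hat{\mathfrak t}\oplus\hat{\mathfrak n}_+$ be the Lie algebra in which $\hat{\mathfrak n}_-$ and $\hat{\mathfrak n}_+$ are commuting subalgebras, $\hat{\mathfrak t}$ is abelian, and
$$[h_\mu,e_i]=(\mu,\alpha_i)e_i,\qquad [h_\mu,f_i]=(\mu,\alpha_i)f_i .$$
It is the graded dual of the Lie bialgebra $\hat{\mathfrak g}$, as Theorem 5.2 will show again. Its cobracket involves infinite sums.

Give $e_i,f_i$ degree $1$ and $\hat{\mathfrak t}$ degree $0$. We write $\widetilde U(\hat{\mathfrak h})$ for the algebra of series $\sum_m x_m$, with $x_m\in U(\hat{\mathfrak h})$ of degree $m$ and all $x_m$ in a single term of the PBW filtration. We put $F^\infty[\widehat G]=U(\hat{\mathfrak g})^*$.

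**1.3 The ground ring.** Call a root of 1 *admissible* if its order is odd and prime to $\det A_0$ and to all $d_i$. Throughout, $\zeta$ is an admissible root of order $\ell\ge1$. Let $\mathbb K=\mathbb C(q)$, and let $R\subset\mathbb K$ be the ring of functions regular at all admissible roots. For an $R$-module $V$ put $V_\zeta=V/(q-\zeta)V$. As usual $q_i=q^{d_i}$ and $[n]_z=(z^n-z^{-n})/(z-z^{-1})$.

## § 2 Quantum Borel algebras and their pairings

**2.1 Borel algebras.** Let $U^+$ and $U^-$ be the $\mathbb K$-algebras generated by the $E_i$ and by the $F_i$, subject to the quantum Serre relations. For $X=Q,M,N$, the Hopf algebra $B^\pm_X$ is obtained by adjoining the group algebra $\mathbb K[X]$, with group-like basis $L_\mu$ and
$$L_\mu E_i=q^{(\mu,\alpha_i)}E_iL_\mu,\qquad L_\mu F_i=q^{-(\mu,\alpha_i)}F_iL_\mu,$$
$$\Delta E_i=E_i\otimes1+L_{\alpha_i}\otimes E_i,\qquad \Delta F_i=F_i\otimes L_{-\alpha_i}+1\otimes F_i .$$

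**2.2 Pairings** ([Ta]). If $(X,Y)\subset\mathbb Z$, there is a unique pairing $\sigma:B_X^-\otimes B_Y^+\to\mathbb K$ that respects weights and satisfies
$$\sigma(yy',x)=\sum\sigma(y,x_{(1)})\sigma(y',x_{(2)}),\qquad \sigma(y,xx')=\sum\sigma(y_{(1)},x')\sigma(y_{(2)},x),$$
$$\sigma(L_\mu,L_\nu)=q^{-(\mu,\nu)},\qquad \sigma(F_i,E_j)=-\delta_{ij}/(q_i-q_i^{-1}).$$
It is perfect on $U^-_{-\beta}\times U^+_\beta$. Its convolution inverse is $\bar\sigma(y,x)=\sigma(Sy,x)=\sigma(y,S^{-1}x)$. For $y\in U^-_{-\beta}$ and $x\in U^+_\beta$ these rules give
$$\sigma(yL_\mu,xL_\nu)=q^{-(\mu,\nu)}\sigma(y,x),\qquad \bar\sigma(L_\mu y,L_\nu x)=q^{(\mu,\nu)}\bar\sigma(y,x). \tag{2.1}$$
Writing $Sy=y^\dagger L_\beta$ and $S^{-1}x=x^\dagger L_{-\beta}$, we get
$$\bar\sigma(y,x)=\sigma(y^\dagger,x)=\sigma(y,x^\dagger). \tag{2.2}$$

**2.3 PBW bases.** Let $\mathfrak U^\pm\subset U^\pm$ be the $R$-subalgebras generated by the divided powers of the generators. Take Beck's root vectors $E_\gamma,F_\gamma$ ($\gamma\in\widetilde\Phi_+$), normalized and ordered as in [Da], [Ga2]. The imaginary $E_\gamma$ commute and are consecutive in the order. Set
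$$q_\alpha=q^{(\alpha,\alpha)/2},\quad E_\alpha^{(n)}=\frac{E_\alpha^n}{[n]_{q_\alpha}!}\quad(\alpha\text{ real}),$$
$$q_\gamma=q_i,\quad E_\gamma^{(n)}=\frac1{n!}\Big(\frac{rE_\gamma}{[r]_{q_i}}\Big)^{n}\quad(\gamma=(r\delta,i)),$$
and $\bar E_\gamma=(q_\gamma-q_\gamma^{-1})E_\gamma$. For finitely supported $\eta:\widetilde\Phi_+\to\mathbb N$, let $E^{(\eta)}$ and $\bar E^\eta$ be the corresponding ordered products. Then $\bar E^\eta=c_\eta E^{(\eta)}$, where up to a nonzero constant
$$c_\eta=\prod_{\alpha\text{ real}}\prod_{s=1}^{\eta(\alpha)}(q_\alpha^s-q_\alpha^{-s})\cdot\prod_{r,i}(q_i^r-q_i^{-r})^{\eta(r\delta,i)} .$$
We use two known facts. The notation and both facts also apply with $E$ and $F$ exchanged.

**(P1)** ([Be]; [Ga2], Theorem 4.7; [BN], §3.) The $E^{(\eta)}$ form an $R$-basis of $\mathfrak U^+$. One has $\mathfrak U_1^+=U(\hat{\mathfrak n}_+)$, and the $E_\gamma^{(1)}$ specialize to a basis of $\hat{\mathfrak n}_+$.

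**(P2)** ([Da].) The only nonzero pairings of root vectors are
$$\sigma(F_\alpha,\bar E_\alpha)=-1\ \ (\alpha\text{ real}),\qquad \sigma\big(F^{(1)}_{(r\delta,i)},\bar E_{(r\delta,j)}\big)=-(o_io_j)^r[a_{ij}]_{q_i^r},$$
for certain signs $o_i$. If $\{E^*_\gamma\}$ is the basis of the span of the $E_\gamma$ dual to $\{F^{(1)}_\gamma\}$, then
$$\sigma\Big(F^{(\varphi)},\prod_\gamma (E_\gamma^*)^{\eta(\gamma)}\Big)=\delta_{\varphi\eta}\prod_{\alpha\text{ real}}q_\alpha^{\binom{\eta(\alpha)}2}.$$

Let $\mathcal U^+\subset\mathfrak U^+$ and $\mathcal U^-\subset\mathfrak U^-$ be the $R$-spans of the $\bar E^\eta$ and of the $\bar F^\varphi$.

**Lemma 2.4.** *In each weight, $\mathcal U^\pm$ is the lattice dual to $\mathfrak U^\mp$, for both $\sigma$ and $\bar\sigma$.*

*Proof.* The determinant of $([a_{ij}]_{z^{d_i}})_{i,j\in I_0}$ is as follows, where $\{m\}=z^m+z^{-m}$.

| Type | Determinant | Type | Determinant |
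|---|---|---|---|
| $A_n$ | $[n+1]_z$ | $E_6$ | $[3]_z(\{4\}-1)$ |
| $B_n$ | $\{2n-1\}$ | $E_7$ | $\{1\}(\{6\}-1)$ |
| $C_n$ | $\{n+1\}$ | $E_8$ | $z^{-8}\Phi_{60}(z)$ (cyclotomic) |
| $D_n$ | $\{1\}\{n-1\}$ | $F_4,\ G_2$ | $\{6\}-1,\ \ \{4\}-1$ |

None of these vanishes at an admissible root, and powers of admissible roots are admissible. So the matrices in (P2) are invertible over $R$, and the ordered monomials in the $E^*_\gamma$ span $\mathcal U^+$. The same holds for $\mathcal U^-$, which proves the claim for $\sigma$. For $\bar\sigma$ use (2.2), since $\dagger$ maps $\mathfrak U^\pm$ onto itself. $\square$

**2.5 The toral part.** Pair $\mathbb K[M]$ with $\mathbb K[N]$ by $\langle L_\mu,L_\nu\rangle=q^{(\mu,\nu)}$. Elements of $\mathbb K[M]$ thus become functions on $N$. Let $\mathfrak T_M$ be the algebra of those with values in $R$, and define $\mathfrak T_N$ symmetrically. For a tuple $\tau=(\tau_j)$ of natural numbers put
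$$u_\tau=\prod_jL_{\mu_j}^{-\lfloor\tau_j/2\rfloor}\prod_{s=1}^{\tau_j}\frac{q^{1-s}L_{\mu_j}-1}{q^s-1},\qquad c_\tau=\prod_j\prod_{s=1}^{\tau_j}(q^s-1).$$
Define $u'_\tau\in\mathbb K[N]$ in the same way. Using $q_j$ in place of $q$, as in [Ga1], gives the same $R$-span, because admissible orders are prime to $d_j$.

**Lemma 2.6.** *(a) The $u_\tau$ form a basis of $\mathfrak T_M$, and the $c_\tau u_\tau$ form a basis of $R[M]$.*

*(b) An element of $\mathbb K[M]$ is $R$-valued on $\mathfrak T_N$ if and only if it lies in $R[M]$. The functionals $B_\tau$ dual to the basis $\{u'_\tau\}$ lie in $R[M]$.*

*(c) $(\mathfrak T_M)_\zeta$ is the algebra of functions on $N$ that are polynomial on each coset of $\ell N$. The map $u\mapsto u(\ell\,\cdot)$ from $(\mathfrak T_M)_\zeta$ to $(\mathfrak T_M)_1$ sends $u_{\ell\tau}$ to $u_\tau$ and kills the other basis elements.*

*Proof.* We argue in rank one. The general case is the same, using the product order on tuples.

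The range of exponents in $c_tu_t$ grows by one with $t$, and the extreme coefficients are units. Hence these elements form a basis of $R[L^{\pm1}]$.

The value of $u_t$ at $m\in\mathbb Z$ is $q^{-m\lfloor t/2\rfloor}\binom mt_q\in R$. It is zero for $0\le m<t$ and a unit for $m=t$. This triangularity gives (a), and it expresses $B_t$ through $1,L,\dots,L^t$ over $R$. After a translation, it also shows that every $R$-valued function on a finite set extends to an element of $\mathfrak T_N$. This gives (b).

For (c), use the $q$-Lucas formula
$$\binom{m_0+\ell m_1}{t_0+\ell t_1}_\zeta=\binom{m_0}{t_0}_\zeta\binom{m_1}{t_1}\qquad(0\le m_0,t_0<\ell).$$
It gives the second assertion at once. It also shows that the $u_t$ with $t<k\ell$ are polynomial of degree $<k$ on each coset. They are independent by triangularity, so they span all such functions. $\square$

## § 3 The quantum group $U_q(\hat{\mathfrak g})$

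**3.1 Integer forms.** The Hopf algebra $U=U^N_q(\hat{\mathfrak g})=U^+\otimes\mathbb K[N]\otimes U^-$ is generated by $B^\pm_N$, with $[E_i,F_j]=\delta_{ij}(L_{\alpha_i}-L_{-\alpha_i})/(q_i-q_i^{-1})$. It satisfies the quantum double relation ([Ta])
$$yx=\sum\bar\sigma(y_{(1)},x_{(1)})\;x_{(2)}y_{(2)}\;\sigma(y_{(3)},x_{(3)})\qquad(y\in B_Q^-,\ x\in B_N^+). \tag{3.1}$$
Lusztig's form $\mathfrak U=\mathfrak U^+\mathfrak T_N\mathfrak U^-$ and its Borel parts $\mathfrak U^\pm\mathfrak T_N$ are Hopf $R$-subalgebras, and $\mathfrak U_1=U(\hat{\mathfrak g})$. The cobracket of $\hat{\mathfrak g}$ is the specialization of $(\Delta-\Delta^{\rm op})/(q-1)$. See [Lu], [DL]. We also put $\mathcal U=\mathcal U^+R[N]\,\mathcal U^-$, which we need only as an $R$-module.

**3.2 Lusztig's Frobenius morphism.** There is a Hopf algebra epimorphism $\mathfrak{Fr}_{\hat{\mathfrak g}}:\mathfrak U_\zeta\to\mathfrak U_1$ which acts on the toral part as in Lemma 2.6(c) and sends
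$$E_i^{(n)}\mapsto E_i^{(n/\ell)},\qquad F_i^{(n)}\mapsto F_i^{(n/\ell)}$$
([Lu], Ch. 35; [DL]). A symbol with a non-integral index means $0$. The same holds with $M$ in place of $N$.

Its values on root vectors are also known:
$$E_\alpha^{(n)}\mapsto E_\alpha^{(n/\ell)}\ \ (\alpha\text{ real}),\qquad E^{(1)}_{(r\delta,i)}\mapsto\ell\,E^{(1)}_{((r/\ell)\delta,i)},$$
and likewise for $F$. The first formula is compatibility with the braid group action ([Lu], Ch. 41). The second is the logarithm of the formula $P_{i,r}\mapsto P_{i,r/\ell}$ for the coefficients of $\exp\big(-\sum_r h_{i,r}z^r/[r]_{q_i}\big)$ ([CP], §9; see also [FM], §4).

Let $\ell*\eta$ be obtained from $\eta$ by multiplying the real entries by $\ell$ and moving the entry at $(r\delta,i)$ to $(r\ell\delta,i)$. Let $\varrho(\eta)$ be the sum of the imaginary entries. Then
$$\mathfrak{Fr}_{\hat{\mathfrak g}}\big(E^{(\ell*\eta)}\big)=\ell^{\varrho(\eta)}E^{(\eta)},\quad\text{and all other PBW monomials go to }0. \tag{3.2}$$

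**Lemma 3.3.** *For both $\sigma$ and $\bar\sigma$, the transpose $\mathcal U_1^+\to\mathcal U_\zeta^+$ of $\mathfrak{Fr}_{\hat{\mathfrak g}}:\mathfrak U^-_\zeta\to\mathfrak U^-_1$ is $\bar E^\eta\mapsto\ell^{\varrho(\eta)}\bar E^{\ell*\eta}$. The same holds with $E$ and $F$ exchanged.*

*Proof.* Since $\ell$ is odd, the matrix in (P2) for $r\ell$ at $q=\zeta$ equals the one for $r$ at $q=1$. Also $(-1)^\ell=-1$, and $\ell$ divides $\binom{\ell k}2$. So (P2) gives
$$\sigma(F^{(\ell*\varphi)},\bar E^{\ell*\eta})|_{q=\zeta}=\sigma(F^{(\varphi)},\bar E^{\eta})|_{q=1}.$$
This is zero unless $\varrho(\varphi)=\varrho(\eta)$, and the other $F^{(\varphi')}$ pair to zero with $\bar E^{\ell*\eta}$. Now compare with (3.2). For $\bar\sigma$ use (2.2), since $\dagger$ commutes with $\mathfrak{Fr}_{\hat{\mathfrak g}}$. $\square$

The tensor product of these two maps with $L_\nu\mapsto L_{\ell\nu}$ is a linear map $\mathcal Fr_{\hat{\mathfrak g}}:\mathcal U_1\to\mathcal U_\zeta$. Its formulas are those of the Beck–Kac morphism, as normalized in [Ga1], (3.10)–(3.11).

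## § 4 The quantum group $U_q(\hat{\mathfrak h})$

**4.1 An elementary Hopf algebra.** Let $H$ be generated by $U^-$, $\mathbb K[M]$ and $U^+$, with relations
$$E_iF_j=F_jE_i,\qquad L_\mu E_i=q^{(\mu,\alpha_i)}E_iL_\mu,\qquad L_\mu F_i=q^{(\mu,\alpha_i)}F_iL_\mu .$$
Thus $H=U^-\otimes\mathbb K[M]\otimes U^+$. It embeds in $B_M^-\otimes B_M^+$ by
$$F_i\mapsto F_i\otimes1,\qquad L_\mu\mapsto L_{-\mu}\otimes L_\mu,\qquad E_i\mapsto1\otimes E_i .$$
The formulas
$$\Delta^\circ F_i=F_i\otimes1+L_{\alpha_i}\otimes F_i,\qquad \Delta^\circ L_\mu=L_\mu\otimes L_\mu,\qquad \Delta^\circ E_i=1\otimes E_i+E_i\otimes L_{\alpha_i}$$
make $H$ a Hopf algebra, with antipode $S^\circ$. Indeed, its two halves $U^\pm\mathbb K[M]$ are the $B^\pm_M$ with opposite coproduct (invert the $L_\mu$ in the negative half), and $\Delta^\circ E_i$ commutes with $\Delta^\circ F_j$.

Grade $H$ by $\deg E_i=\deg F_i=1$ and $\deg L_\mu=0$. For a graded submodule $V\subset H$, let $\widehat V^{(k)}$ be the product of the homogeneous components of $V^{\otimes k}$, and put $\widehat V=\widehat V^{(1)}$.

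The dual $U^*$, with the weak topology, is a formal Hopf algebra. Its coproduct $\Delta:U^*\to(U\otimes U)^*$ and antipode $S$ are the transposes of the product and antipode of $U$. A *pseudobasis* is a family in which every element has a unique, possibly infinite, expansion.

**Theorem 4.2.** *The formula*
$$\langle y\phi x,\;x'uy'\rangle=\sigma(y,x')\,\langle\phi,u\rangle\,\bar\sigma(y',x) \tag{4.1}$$
*($x,x'\in U^+$; $y,y'\in U^-$; $\phi\in\mathbb K[M]$; $u\in\mathbb K[N]$) embeds $H$ in $U^*$ as a subalgebra. The elements $\bar F^\varphi B_\tau\bar E^\eta$ form a pseudobasis of $U^*$. So $U^*$ is the completion $U_q(\hat{\mathfrak h})$ of $H$ by series in these elements.*

*Proof.* Put $C=B_N^+\otimes B_Q^-$. Multiplication $C\to U$ is a surjective coalgebra map, so $U^*$ is a subalgebra of $C^*$. By §2.2, the formula
$$J(y\otimes x)(x'\otimes y')=\sigma(y,x')\,\bar\sigma(y',x)$$
defines an algebra map $J:B^-_M\otimes B^+_M\to C^*$. By (2.1), for $y,y'\in U^-$ and $x,x'\in U^+$,
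$$J(yL_{-\mu}\otimes L_\mu x)(x'L_\nu\otimes L_\alpha y')=\sigma(y,x')\,q^{(\mu,\nu+\alpha)}\,\bar\sigma(y',x).$$
Hence $J(H)\subset U^*$ and (4.1) holds. By Lemmas 2.4 and 2.6, the $\bar F^\varphi B_\tau\bar E^\eta$ are dual to an $R$-basis of $\mathfrak U$. Formula (4.1) is nondegenerate on $H$ by the same lemmas. $\square$

Formula (4.1) also embeds $\widehat H^{(k)}$ in $(U^{\otimes k})^*$. Choose homogeneous bases $\{x_k\}$ of $U^+$ and $\{y_k\}$ of $U^-$ with $\bar\sigma(y_k,x_l)=\delta_{kl}$, and set
$$\Theta=\sum_kx_k\otimes y_k\in\widehat H^{(2)},\qquad w=\sum_kS^\circ(x_k)\,y_k\in\widehat H .$$
Both are independent of the choice. Both have constant term $1$, so they are invertible.

**Theorem 4.3.** *For every $f\in\widehat H$,*
$$\Delta(f)=\Theta^{-1}\Delta^\circ(f)\,\Theta,\qquad S(f)=w^{-1}S^\circ(f)\,w .$$

*Proof.* By continuity it suffices to prove the first formula for $f\in H$. We compute in the convolution algebra $(C\otimes C)^*$. A functional on $B_Q^-\otimes B_N^+$ is regarded as acting on the two middle factors of $C\otimes C$, with the counit on the outer ones.

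Define $\Delta_0f(x\otimes y\otimes x'\otimes y')=f(xx'\otimes yy')$. Then (3.1) says exactly that
$$\Delta f=\sigma^{-1}\cdot\Delta_0f\cdot\sigma . \tag{4.2}$$
By §2.2, $J$ carries the opposite coproduct of $B_M^-\otimes B_M^+$ to $\Delta_0$.

Next we factor $\sigma$. For $y\in U^-$ and $x\in U^+_\beta$, define
$$\kappa(L_\alpha y\otimes xL_\nu)=\epsilon(y)\epsilon(x)\,q^{-(\alpha,\nu)}.$$
By (2.1) and the duality of the bases, $\Theta(L_\alpha y\otimes xL_\nu)=\sigma(y,x)$. The components of $\Delta y$ and $\Delta x$ with first factor of weight zero are $1\otimes y$ and $L_\beta\otimes x$. Therefore
$$(\kappa\Theta)(L_\alpha y\otimes xL_\nu)=q^{-(\alpha,\beta+\nu)}\sigma(y,x)=\sigma(L_\alpha y,xL_\nu),$$
that is, $\sigma=\kappa\Theta$.

On the middle factors, $\kappa$ commutes with each $L_\mu\otimes L_{\mu'}$, and
$$\kappa^{-1}(1\otimes F_i)\kappa=L_{\alpha_i}\otimes F_i,\qquad \kappa^{-1}(E_i\otimes1)\kappa=E_i\otimes L_{-\alpha_i}.$$
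Indeed, $1\otimes F_i$ is supported on the elements $L_\alpha\otimes E_iL_\nu$, where conjugation multiplies it by $q^{(\alpha,\alpha_i)}$. Similarly, $E_i\otimes 1$ is supported on the elements $L_\alpha F_i\otimes L_\nu$, where the multiplier is $q^{(\alpha_i,\nu)}$. It follows that the algebra maps $\kappa^{-1}\Delta_0(\cdot)\kappa$ and $\Delta^\circ$ agree on the generators of $H$. With (4.2), this proves the first formula.

Now apply $a\otimes b\mapsto S^\circ(a)b$ to $\Theta\,\Delta(f)=\Delta^\circ(f)\,\Theta$. This gives $\sum S^\circ(f_{(1)})\,w\,f_{(2)}=\epsilon(f)\,w$, where $\Delta f=\sum f_{(1)}\otimes f_{(2)}$. So $w^{-1}S^\circ(\cdot)w$ is a left convolution inverse of the identity, and therefore equals $S$. $\square$

**4.4 Integer forms.** Inside $H$ put
$$\mathfrak H=\mathfrak U^-\,\mathfrak T_M\,\mathfrak U^+,\qquad \mathcal H=\mathcal U^-R[M]\,\mathcal U^+ .$$
For $a=(\varphi,\tau,\eta)$ let $b_a=F^{(\varphi)}u_\tau E^{(\eta)}$ and $c_a=c_\varphi c_\tau c_\eta$. The $b_a$ form a basis of $\mathfrak H$, and the $\bar b_a=c_ab_a$ form a basis of $\mathcal H$.

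Define $\mathcal U(\hat{\mathfrak h})$ to be the closure of $\mathcal H$ in $U^*$, and
$$\mathfrak U(\hat{\mathfrak h})=\{f\in\widehat{\mathfrak H}\;:\;pf\in\widehat{\mathcal H}\text{ for some }0\ne p\in R\}.$$
The completed tensor square of $\mathfrak U(\hat{\mathfrak h})$ is defined in the same way, from $\widehat{\mathfrak H}^{(2)}$ and $\widehat{\mathcal H}^{(2)}$.

**Theorem 4.5.** *(a) $\mathcal U(\hat{\mathfrak h})=\operatorname{Hom}_R(\mathfrak U,R)$. It is a formal Hopf $R$-algebra with pseudobasis $\{\bar F^\varphi B_\tau\bar E^\eta\}$.*

*(b) $\mathfrak U(\hat{\mathfrak h})$ is a topological Hopf $R$-subalgebra of $U_q(\hat{\mathfrak h})$ containing $\mathfrak H$. Its $\mathbb K$-span is dense, and it pairs with $\mathcal U$ into $R$.*

*Proof.* By (4.1) and Lemmas 2.4 and 2.6(b), $\widehat{\mathcal H}^{(k)}$ consists of the elements of $\widehat H^{(k)}$ that are $R$-valued on $\mathfrak U^{\otimes k}$. Moreover $\mathcal H$ contains the stated family, which is dual to a basis of $\mathfrak U$. This proves (a). With Theorem 4.3, it also shows that $\widehat{\mathcal H}$ is stable under product, $\Delta$ and $S$.

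By §3.1, $\mathfrak H$ is a Hopf subalgebra for $\Delta^\circ$. By Lemma 2.4 we may choose
$$x_k\in\mathcal U^+\subset\mathfrak U^+,\qquad y_k\in\mathfrak U^- . \tag{4.3}$$
Thus $\Theta^{\pm1}\in\widehat{\mathfrak H}^{(2)}$ and $w^{\pm1}\in\widehat{\mathfrak H}$. By Theorem 4.3, $\widehat{\mathfrak H}$ is stable under product, $\Delta$ and $S$. Hence so is $\mathfrak U(\hat{\mathfrak h})=\widehat{\mathfrak H}\cap\mathbb K\widehat{\mathcal H}$. It contains $\mathfrak H$ because $\mathbb K\mathcal H=H$, and the last assertion follows from (4.1). $\square$

## § 5 Specialization at roots of 1

Let $|a|_\ell$ be the order of vanishing of $c_a$ at $\zeta$. An entry $n$ of $a$ contributes $\lfloor n/\ell\rfloor$ if it is real or toral. An entry $n$ at $(r\delta,i)$ contributes $n$ if $\ell\mid r$, and $0$ otherwise. In particular $|a|_1$ is the sum of all entries. With $\ell*a=(\ell*\varphi,\ell\tau,\ell*\eta)$, we have $|\ell*a|_\ell=|a|_1$.

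**Lemma 5.1.** *$\mathfrak U(\hat{\mathfrak h})_\zeta$ is the space of series $\sum z_ab_a$, $z_a\in\mathbb C$, on whose support $|a|_\ell$ is bounded. The analogous statement holds for the tensor square.*

*Proof.* The module $\mathfrak U(\hat{\mathfrak h})$ is saturated in $\widehat{\mathfrak H}$, so its specialization embeds in the space of all series. Suppose that $f=\sum f_ab_a$ and $pf_a\in c_aR$ for all $a$. Then $f_a(\zeta)=0$ whenever $|a|_\ell$ exceeds the order of $p$ at $\zeta$.

Conversely, take a series with $|a|_\ell\le k$ on its support. It has finitely many terms in each degree. Lift $z_a$ to a constant multiple of $c_a(q-\zeta)^{-|a|_\ell}\in R$, and take $p=(q-\zeta)^k$. $\square$

**Theorem 5.2.** *One has $\mathfrak H_1=U(\hat{\mathfrak h})$, and $\mathfrak U(\hat{\mathfrak h})_1=\widetilde U(\hat{\mathfrak h})$ as topological Hopf algebras. The co-Poisson structure induced by $(\Delta-\Delta^{\rm op})/(q-1)$ makes $\hat{\mathfrak h}$ the Lie bialgebra dual to $\hat{\mathfrak g}$.*

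*Proof.* At $q=1$ we have $L_\mu=1$, and $h_\mu=(L_\mu-1)/(q-1)$ satisfies the relations of §1.2. By (P1) and Lemma 2.6, $\mathfrak H_1=U(\hat{\mathfrak h})$, and the $b_a$ with $|a|_1\le k$ span the $k$-th term of the PBW filtration. Lemma 5.1 then gives $\widetilde U(\hat{\mathfrak h})$.

Elements of $\mathcal U^+$ of positive degree lie in $(q-1)\mathfrak U^+$. So (4.3) gives $\Theta=1$ and $w=1$ at $q=1$. Therefore $\Delta=\Delta^\circ$ there, and this is the usual coproduct.

It remains to identify the bialgebra. For $|a|_1=1$, the elements $\bar b_a/(q-1)$ specialize to a basis $\{x_a\}$ of $\hat{\mathfrak h}$. For $|a|_1\ge2$, the functional $\bar b_a$ on $U(\hat{\mathfrak g})$ is a product of two functionals vanishing at $1$, so it kills $\hat{\mathfrak g}$. The $\bar b_a$ together separate the points of $U(\hat{\mathfrak g})$. Comparing dimensions, we see that
$$(x_a,g)=\langle\bar b_a,g\rangle|_{q=1}$$
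pairs the weight spaces of $\hat{\mathfrak h}$ and $\hat{\mathfrak g}$ perfectly.

Let $Z\in\widehat{\mathcal H}^{(k)}$ be killed by the counit in each factor. Expanding $Z$ in the $\bar b_a$ shows:

$(*)$ The element $(q-1)^{-k}Z$ specializes to a series in $\hat{\mathfrak h}^{\otimes k}$. As a functional on $\hat{\mathfrak g}^{\otimes k}$, this series is the restriction of $Z|_{q=1}$.

Indeed, terms containing a factor with $|a|_1\ge2$ contribute to neither side.

Let $|a|_1=|a'|_1=1$. Taking $Z=(\Delta-\Delta^{\rm op})\bar b_a$ in $(*)$ gives
$$(\delta_{\hat{\mathfrak h}}x_a,\,g\otimes g')=(x_a,[g,g']).$$
The element $Z=[\bar b_a,\bar b_{a'}]/(q-1)$ lies in $\mathcal H$, because $\mathfrak U_1$ is cocommutative. For this $Z$, $(*)$ gives
$$([x_a,x_{a'}],g)=(x_a\otimes x_{a'},\,\delta_{\hat{\mathfrak g}}g).$$
The Leibniz rule and continuity determine the co-Poisson structure from these values. $\square$

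**Theorem 5.3.** *$\mathcal U(\hat{\mathfrak h})_1=F^\infty[\widehat G]$ as formal Poisson Hopf algebras.*

*Proof.* Since $\mathfrak U$ is free over $R$, Theorem 4.5(a) gives $\mathcal U(\hat{\mathfrak h})_\zeta=(\mathfrak U_\zeta)^*$ for every $\zeta$. Take $\zeta=1$. The bracket $[\ ,\ ]/(q-1)$ is the transpose of $(\Delta-\Delta^{\rm op})/(q-1)$. $\square$

From now on $\ell>1$.

**Theorem 5.4.** *There is a unique continuous Hopf algebra epimorphism*
$$\mathfrak{Fr}_{\hat{\mathfrak h}}:\mathfrak U(\hat{\mathfrak h})_\zeta\longrightarrow\mathfrak U(\hat{\mathfrak h})_1$$
*with $E_i^{(n)}\mapsto E_i^{(n/\ell)}$, $F_i^{(n)}\mapsto F_i^{(n/\ell)}$, $u_\tau\mapsto u_{\tau/\ell}$ and $L_\mu\mapsto1$. It maps $\mathfrak H_\zeta$ onto $U(\hat{\mathfrak h})$, and it is adjoint to $\mathcal Fr_{\hat{\mathfrak g}}:\mathcal U_1\to\mathcal U_\zeta$.*

*Proof.* Uniqueness holds because these elements generate the dense subalgebra $\mathfrak H_\zeta$.

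Lusztig's morphisms on the two halves of $\mathfrak H_\zeta$ agree on the toral part, and $\mathfrak U^+$ commutes with $\mathfrak U^-$. So they define an algebra map $\mathrm{Fr}:\mathfrak H_\zeta\to\mathfrak H_1$ compatible with $\Delta^\circ$ and $S^\circ$. It divides degrees by $\ell$, so it extends to series.

We claim that $\mathrm{Fr}(\bar E_\gamma)=0$ for every $\gamma$. The map $\mathrm{Fr}$ kills all weights outside $\ell Q$. This covers the real roots, which are Weyl conjugates of simple roots, and the $r\delta$ with $\ell\nmid r$. If $\ell\mid r$, then
$$\bar E_{(r\delta,i)}=r^{-1}(q_i^r-q_i^{-r})E^{(1)}_{(r\delta,i)}$$
is already zero in $\mathfrak H_\zeta$. This proves the claim.

By (4.3), it follows that
$$(\mathrm{Fr}\otimes\mathrm{Fr})(\Theta)=1,\qquad \mathrm{Fr}(w)=1 .$$
By Theorem 4.3, $\mathrm{Fr}$ therefore respects $\Delta$ and $S$.

By (3.2) and Lemma 2.6(c), $\mathrm{Fr}$ sends $b_{\ell*a}$ to a nonzero multiple of $b_a$ and kills the other basis elements. Since $|\ell*a|_\ell=|a|_1$, Lemma 5.1 shows that it maps $\mathfrak U(\hat{\mathfrak h})_\zeta$ onto $\mathfrak U(\hat{\mathfrak h})_1$. Adjointness holds factor by factor in (4.1), by Lemmas 3.3 and 2.6(c). $\square$

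**Theorem 5.5.** *(a) The transpose of $\mathfrak{Fr}_{\hat{\mathfrak g}}$ is a continuous monomorphism of formal Hopf algebras*
$$\mathcal Fr_{\hat{\mathfrak h}}:F^\infty[\widehat G]\longrightarrow\mathcal U(\hat{\mathfrak h})_\zeta .$$
*It is determined by the values*
$$L_\mu\mapsto L_\mu^\ell,\qquad \bar E_\alpha\mapsto\bar E_\alpha^{\,\ell}\ \ (\alpha\text{ real}),\qquad \bar E_{(r\delta,i)}\mapsto\ell\,\bar E_{(r\ell\delta,i)},$$
*and the same formulas for $\bar F$.*

*(b) Its image $Z_0$ is central.*

*(c) The elements $\bar F^{\ell*\varphi}B_{\ell\tau}\bar E^{\ell*\eta}$ form a pseudobasis of $Z_0$.*

*(d) $\mathcal U(\hat{\mathfrak h})_\zeta$ is topologically free over $Z_0$. A pseudobasis consists of the $\bar F^\varphi L_\mu\bar E^\eta$ with $(c_\varphi c_\eta)(\zeta)\ne0$ and $\mu$ in a set of representatives of $M/\ell M$.*

*Proof.* The transpose of a Hopf epimorphism is a continuous Hopf monomorphism. Its values are read off from (4.1), Lemma 3.3 and Lemma 2.6(c), which also gives $B_\tau\mapsto B_{\ell\tau}$. This proves (a) and (c).

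Part (b) says that the algebra maps $(\mathfrak{Fr}_{\hat{\mathfrak g}}\otimes\mathrm{id})\Delta$ and $(\mathfrak{Fr}_{\hat{\mathfrak g}}\otimes\mathrm{id})\Delta^{\rm op}$ coincide on $\mathfrak U_\zeta$. They do so on the toral part, which is cocommutative. We have
$$\Delta E_i^{(n)}=\sum_{s+t=n}q_i^{st}E_i^{(s)}L_{t\alpha_i}\otimes E_i^{(t)},$$
and $L_{\ell\alpha_i}=1$ in $\mathfrak U_\zeta$. So both maps send $E_i^{(n)}$ to $\sum_sE_i^{(s)}\otimes E_i^{(n-\ell s)}$. The case of $F_i^{(n)}$ is the same.

For (d), each $\eta$ is uniquely a sum $\ell*\eta'+\eta''$ with $c_{\eta''}(\zeta)\neq0$. By (b), $\bar E^\eta=\bar E^{\ell*\eta'}\bar E^{\eta''}$, and likewise for $\bar F$. By Lemma 2.6(c), the map $u\mapsto(u(\mu+\ell\,\cdot))_\mu$ is an isomorphism $(\mathfrak T_N)_\zeta\to\bigoplus_\mu(\mathfrak T_N)_1$. Transposing it gives
$$(\mathfrak T_N)_\zeta^*=\bigoplus_\mu L_\mu\cdot\mathcal Fr_{\hat{\mathfrak h}}\big((\mathfrak T_N)_1^*\big).$$
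These three decompositions give (d). $\square$

**5.6 The three corrections.** The proofs above do not depend on this subsection.

*(a) The ground ring.* The ring used in [Ga1] consists of the functions regular at all roots of 1 of odd order. It equals our $R$ except in types $A_n$, $E_6$ and $G_2$. In those types we allow poles at the orders that condition (3.8) of [Ga1] excludes from specialization.

In types $A_n$ and $E_6$, one of the determinants in (P2) vanishes at each such root, so Lemma 2.4 and Theorem 4.5(a) fail there. In type $G_2$, take $d_i=3$ and a lattice containing $\mu$ with $(\mu,\alpha_i)=1$. Then $\langle L_\mu,[E_i,F_i]\rangle=1/[3]_q$ has poles at the primitive cube roots of 1.

*(b) The growth condition.* Definition 5.8 of [Ga1] asks only that some $pf$ be a series with terms in $\mathcal U^-\mathfrak T_M\mathcal U^+$. Our $\mathfrak U(\hat{\mathfrak h})$ contains $\mathfrak H$ and satisfies this condition, which is the property singled out in the remark after Theorem 5.9 of [Ga1].

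The set of all such $f$, however, is not stable under $S$. Choose $i,j$ with $(\mu_j,\alpha_i)\ne0$. Let $u_m$ be the element $u_\tau$ whose only nonzero index is $\tau_j=m$, and take $f=\sum_mu_m\bar E_i^m$.

By the $\mathfrak{sl}_2$ commutation formula, $S(E_i^{(m)}F_i^{(2m)})\equiv v_mF_i^{(m)}$ modulo $E_iU$. Here $v_m\in\mathfrak T_N$ specializes at $q=1$ to a polynomial of degree $m$ in $(\alpha_i,\cdot)$. Hence $\langle Sf,E_i^{(m)}F_i^{(2m)}\rangle$ is a unit times $\langle u_m,v_m\rangle$. This has a pole of order $m$ at $q=1$, because the $m$-th difference of that polynomial along $\mu_j$ is nonzero. If $Sf$ satisfied the condition, these values would have a common denominator.

*(c) The completion.* No $S$-stable module $V$ with $\mathfrak H\subset V\subset\widehat{\mathfrak H}$ has $V_1$ spanned by finite sums. Otherwise $V=\mathfrak H+(q-1)V$, and so $V\subset\mathfrak H+(q-1)^2\widehat{\mathfrak H}$.

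By (P2), $\Theta\equiv1+(q-1)\sum r'\otimes r''$ modulo $(q-1)^2$. The sum has terms in $\hat{\mathfrak n}_+\otimes\hat{\mathfrak n}_-$, and its component for each real root $\alpha$ is $(\alpha,\alpha)\,e_\alpha\otimes f_\alpha$. For $h=(L_{\alpha_1}-1)/(q-1)$, Theorem 4.3 gives
$$S(h)\equiv S^\circ(h)+(q-1)\sum[h,r'r'']\pmod{(q-1)^2}.$$
Since $[h,e_\alpha f_\alpha]=2(\alpha_1,\alpha)e_\alpha f_\alpha$, infinitely many terms are nonzero, a contradiction. So in (C) the Hopf form specializes to a completion of $U(\hat{\mathfrak h})$, and $U(\hat{\mathfrak h})$ itself is the specialization of the dense subalgebra $\mathfrak H$.
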